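\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,dsfont,enumitem}
\usepackage[linktoc=page]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\1}{\mathds{1}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
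\allowdisplaybreaks

\begin{document}

\title[The critical window of collapse for 1D Bose gases]{The critical window of collapse for one-dimensional Bose gases with attractive three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ trapped bosons on the line, with a two-body interaction and an attractive three-body interaction, in the dilute regime and near collapse. There is a critical three-body coupling $\fb_N=3\pi^2/2+O(1/N)$ with the following property. If $b\to3\pi^2/2$ and $N^2(\fb_N-b)\to+\infty$, the ground state condenses on the soliton of the quintic nonlinear Schr\"odinger equation. If $N^2(\fb_N-b)$ has a finite limit, of either sign, mean-field theory fails at leading order: the centre $X$ and the width $\lambda$ of the soliton remain quantum variables as $N\to\infty$. We prove that the low-lying eigenvalues, the eigenfunctions and the dynamics then converge to those of an explicit Schr\"odinger operator on the half-plane $\{(X,\lambda)\}$. Its potential contains the term $-\frac{\sqrt3\pi^3}{32}\lambda^{-2}\log\lambda$, which comes from the quantum breaking of scale invariance and arrests the collapse. The limiting ground state is a nontrivial mixture of solitons of all widths. Without the trap, we obtain universal ratios between the excited energies of large self-bound droplets.
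\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Bose--Einstein condensate with attractive forces collapses when the attraction exceeds a threshold \cite{Don}. In one dimension, the attraction that scales like the kinetic energy is a three-body one, and such forces can now be produced in the laboratory \cite{HLB}. Nguyen and Ricaud \cite{NR} studied the corresponding $N$-body problem. They proved that if the coupling approaches the threshold slowly enough, and if the gas is not dilute, then the ground state condenses on a shrinking soliton of the quintic nonlinear Schr\"odinger (NLS) equation. They asked what happens in the dilute regime. Their work also leaves open how close to the threshold the NLS description is valid, and what the gas does at the threshold and beyond.

We answer these questions for the dilute gas. Condensation persists until the distance to a shifted threshold is of order $N^{-2}$. In the window of that size, on both sides of the threshold, the nonlinear functional has to be replaced by a linear Schr\"odinger operator on the manifold of solitons.

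\medskip
\noindent\textbf{Notation.} We put $L:=(\log N)^2$. For numbers or quadratic forms, $A\prec A'$ means $A\le L^CA'$ for a constant $C$ and all large $N$, and $O_\prec$ is used accordingly. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$. We write $A[\Psi]=\langle\Psi,A\Psi\rangle$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. A norm without index is a Hilbert space norm.

\subsection{Model}
On $\mathfrak H^N=L^2_{\rm sym}(\R^N)$ we consider the Hamiltonian of \cite{NR},
\begin{equation}\label{eq:H}
H^N_{a,b}=\sum_{i=1}^N\big(-\partial_i^2+|x_i|^s\big)+\frac a{N-1}\sum_{i<j}N^\alpha U(N^\alpha(x_i-x_j))-gV_{N^{-\beta}},
\end{equation}
where $s>0$ and
\[
g=\frac b{(N-1)(N-2)},\qquad V_r=\sum_{i<j<k}W_r(x_i-x_j,x_i-x_k),\qquad W_r=r^{-2}W(\cdot/r).
\]
The function $0\le U\in L^1(\R)$ is even, with $\int U=1$. The function $0\le W\in C_c^\infty((-1,1)^2)$ has integral $1$, and $W(x_1-x_2,x_1-x_3)$ is symmetric in $x_1,x_2,x_3$. We write $T=-\sum_i\partial_i^2$, and $\gamma_\Psi^{(k)}$ for the $k$-body density matrix of $\Psi$, of trace $1$.

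The mean-field threshold $\fb=3\pi^2/2$ is the sharp constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\frac\fb6\int u^6\le\int|u'|^2\qquad(u\ge0,\ \|u\|=1).
\end{equation}
Its optimizers are the solitons
\[
Q_{X,\lambda}=\lambda^{-1/2}Q\Big(\frac{\cdot-X}\lambda\Big),\qquad Q(x)=\frac1{\sqrt{\cosh\pi x}},\qquad (X,\lambda)\in\M:=\R\times(0,\infty).
\]
We have $\int|Q'|^2=\fb/12$, $\int Q^6=1/2$, $\int Q^4=2/\pi$ and $\int x^2Q^2=1/4$.

\subsection{The critical coupling and the effective theory}
Write a configuration as $x_i=X+\lambda z_i$, with $(X,\lambda)\in\M$ and $z$ on the sphere
\[
\Sigma=\Big\{z\in\R^N:\ \sum z_i=0,\ \sum z_i^2=N/4\Big\}.
\]
Multiplication by a constant times $\lambda^{(N-2)/2}$ identifies $\mathfrak H^N$ with $L^2(\M,\di X\di\lambda)\otimes L^2_{\rm sym}(\Sigma)$, and
\begin{equation}\label{eq:polar}
T-gV_r=\frac{-\partial_X^2-4\partial_\lambda^2}N+\frac{A^0-gV_{r/\lambda}(z)}{\lambda^2},\qquad A^0:=-\Delta_\Sigma+\frac{(N-2)(N-4)}N.
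\end{equation}
Let $A_{r,b}$ be the operator $A^0-gV_r(z)$ on symmetric functions on $D=\{z\in\Sigma:\max|z_i|<L/2\}$, with Dirichlet conditions. Let $\mu(r,b)$ be its lowest eigenvalue and $\Phi_{r,b}\ge0$ a normalized ground state. The \emph{critical coupling} $\fb_N(r)$ is the unique $b>0$ with $\mu(r,b)=0$.

For $\mathsf a,\kappa\in\R$, the effective Hamiltonian on $L^2(\M)$ is
\begin{equation}\label{eq:Heff}
\mathsf H=-\partial_X^2-4\partial_\lambda^2+\frac\kappa{12\lambda^2}-\fc\,\frac{\log\lambda}{\lambda^2}+\frac{\mathsf a}{\pi\lambda}+\mathsf v(X,\lambda),
\end{equation}
where
\[
\fc:=\frac{\fb^2}{24\sqrt3\,\pi}=\frac{\sqrt3\,\pi^3}{32},\qquad \mathsf v(X,\lambda):=\int|X+\lambda y|^sQ(y)^2\di y .
\]
We take the Friedrichs extension from $C_c^\infty(\M)$. For all $\mathsf a$ and $\kappa$, the potential tends to $+\infty$ as $\lambda\to0$ and at infinity. Hence $\mathsf H$ has discrete spectrum $\mathsf e_1<\mathsf e_2\le\cdots$ and a strictly positive ground state $F_1$.

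\subsection{Many-body theory}
In Theorems \ref{thm:main} and \ref{thm:BEC} we assume
\begin{equation}\label{eq:ab}
\alpha>\frac2{s+2},\qquad\beta>1+\frac2{s+2},
\end{equation}
and we set
\[
\ell_N=N^{-2/(s+2)},\qquad r_N=N^{-\beta}/\ell_N,\qquad\fb_N=\fb_N(r_N).
\]
The length $\ell_N$ is the size of the gas in the critical window. The condition on $\beta$ says precisely that this gas is dilute: the range $N^{-\beta}$ is small compared with the distance $\ell_N/N$ between particles.

\subsubsection{The critical window}
Let $\cH_N$ be the image of $H^N_{a_N,b_N}/(N\ell_N^s)$ under the dilation $\Psi\mapsto\ell_N^{N/2}\Psi(\ell_N\cdot)$. Define the isometry $J_N:L^2(\M)\to\mathfrak H^N$ by $J_NF=F\otimes\Phi_{r_N,b_N}$.

\begin{theorem}[\textbf{Quantum mechanics of the collapse}]\label{thm:main}\leavevmode\\
There is an absolute constant $b_*$ such that $\fb_N=\fb+b_*/N+o(1/N)$. Assume that
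\[
a_N\ell_N^{-s-1}\to\mathsf a\in\R,\qquad N^2(\fb_N-b_N)\to\kappa\in\R .
\]
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item For every $j$, the $j$-th eigenvalue of $H^N_{a_N,b_N}$ is $N\ell_N^s(\mathsf e_j+o(1))$.
\item Let $\Psi_N$ be a normalized $j$-th eigenfunction of $\cH_N$. Every subsequence has a further subsequence along which $\|\Psi_N-J_NF\|\to0$, where $\mathsf HF=\mathsf e_jF$, and
\begin{equation}\label{eq:rdm}
\tr\Big|\gamma^{(k)}_{\Psi_N}-\int_\M|F(X,\lambda)|^2\,|Q_{X,\lambda}^{\otimes k}\rangle\langle Q_{X,\lambda}^{\otimes k}|\di X\di\lambda\Big|\to0,\qquad k=1,2,\dots
\end{equation}
For the positive ground states, the whole sequence converges and $F=F_1$.
\item For every $F\in L^2(\M)$, locally uniformly in $t\in\R$,
\[
\|e^{-it\cH_N}J_NF-J_Ne^{-it\mathsf H}F\|\to0 .
\]
\end{enumerate}
\end{theorem}

Since $F_1>0$, the ground state is not completely condensed. This is not only an effect of the centre of mass: the width of the gas has a nondegenerate limit law too. The three potential terms of \eqref{eq:Heff} without logarithm have the form of the NLS energy of $Q_{X,\lambda}$. The kinetic terms and the logarithm are absent from NLS theory. For $\kappa<0$ the NLS terms are unbounded from below, and it is the logarithm that keeps $\mathsf H$ bounded from below for every $\kappa$. The limit does not depend on $U$, $W$, $\alpha$ or $\beta$.

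The logarithm also binds the gas when there is no trap. The operator $-4\partial_\lambda^2-\fc\lambda^{-2}\log\lambda$ on $L^2(0,\infty)$ has essential spectrum $[0,\infty)$. Since $\lambda^2$ times its potential tends to $-\infty$ at infinity, it has infinitely many eigenvalues $\mathsf d_1<\mathsf d_2<\dots<0$.

\begin{theorem}[\textbf{Universal spectrum of self-bound droplets}]\label{thm:drop}\leavevmode\\
Let $r_N$ be any sequence with $Nr_N\to0$ and $r_N\ge N^{-C}$, and assume $N^2(\fb_N(r_N)-b_N)\to\kappa\in\R$. Consider $T-gV_{r_N}$ with $b=b_N$ and with the centre of mass removed. For every $j$ and large $N$, it has at least $j$ eigenvalues $E_{N,1}\le\dots\le E_{N,j}$ below its essential spectrum, and
\[
NE_{N,j}\to e^{-\kappa/(6\fc)}\,\mathsf d_j .
\]
In particular $E_{N,j}/E_{N,1}\to\mathsf d_j/\mathsf d_1$, independently of $W$, $r_N$ and $\kappa$.
\end{theorem}

\subsubsection{Below the critical window}
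The next result shows that $N^{-2}$ is exactly the scale at which complete condensation ends.

\begin{theorem}[\textbf{Condensation down to the critical window}]\label{thm:BEC}\leavevmode\\
Assume that $\theta_N:=\fb_N-b_N\to0$ and $N^2\theta_N\to+\infty$. Put $\ell=\theta_N^{1/(s+2)}$ and assume $a_N\ell^{-s-1}\to\mathsf a\in\R$. Let $(0,\lambda_*)$ be the unique minimizer on $\M$ of
\[
\mathsf u(X,\lambda)=\frac1{12\lambda^2}+\frac{\mathsf a}{\pi\lambda}+\mathsf v(X,\lambda).
\]
Then the ground state energy of $H^N_{a_N,b_N}$ is $N\ell^s(\min\mathsf u+o(1))$. If $\Psi_N$ is the ground state, the one-body density matrix of $\ell^{N/2}\Psi_N(\ell\,\cdot)$ converges in trace norm to $|Q_{0,\lambda_*}\rangle\langle Q_{0,\lambda_*}|$.
\end{theorem}

For collapse lengths $N^{-\eta}$, this covers all $\eta<2/(s+2)$. The corresponding result of \cite{NR} requires $\eta<1/(10(s+2))$ and $\beta<1$.

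\begin{remark}[Scope]
We treat smooth $W$ and ranges that are polynomially small in $N$. Exponentially small ranges and the zero-range Hamiltonian are not covered. The centre $\fb_N$ of the window is defined by an eigenvalue problem. We identify its $1/N$ correction as a Bogoliubov energy, but we do not compute the following terms.
\end{remark}

Let us compare with earlier work. Sekino and Nishida \cite{SN} predicted the droplets of Theorem \ref{thm:drop}. Following Hammer and Son \cite{HS}, they inserted a logarithmically running coupling into the classical energy and minimized over the width. Our constant $\fc$ agrees with their running coupling. Our results show that the width has to be quantized instead, because its zero-point energy is as large as the binding energy.

Two-body attraction in the plane is the other mass-critical case. There, NLS theory and the mean-field collapse were derived in \cite{LNR17,LNR18,NamRou}, and Junge and Visconti \cite{JV} reached the dilute regime at fixed subcritical coupling. Frank and Seiringer \cite{FS} recently obtained the leading order of the logarithm of the droplet energy. The width of planar droplets was quantized, at the physics level, in \cite{MMZ,Pet}; in that case its relative fluctuations vanish as $N\to\infty$. These rigorous results concern the leading order. Here we need the energy per particle with an error $o(N^{-2})$ relative to the kinetic energy.

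The coordinates \eqref{eq:polar} are classical in physics; see \cite{BEG}, and \cite{PR} for the symmetry behind them. The task is to prove that $A_{r,b}$ has a gap and that $N\mu(r_N/\lambda,b_N)\to\kappa/12-\fc\log\lambda$. We remove the two zero modes of the soliton by a penalization, and analyse the penalized Hamiltonian with the Bogoliubov theory of \cite{LNSS,NNS}. We do not expand its energy to order $1/N$. We compute only the derivative of the energy in $\log r$, to which most terms do not contribute. Configurations with a particle far from the others are handled by an induction on the number of particles.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:GN} gives a many-body form of \eqref{eq:GN}. Section \ref{sec:pin} studies the penalized Hamiltonian, and Section \ref{sec:ang} transfers the results to $A_{r,b}$. The theorems are proved in Section \ref{sec:proofs}. The appendix collects facts about $Q$.

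\section{A many-body Gagliardo--Nirenberg inequality}\label{sec:GN}

From now on $B$ is a fixed, arbitrarily large number, on which constants may depend. The first lemma replaces $W_r$ by a softer potential, in the spirit of Dyson's lemma \cite{LY}.

\begin{lemma}\label{lem:Dyson}
Let $0<r\le t$ and $\square_t=(-t,t)^2$. For $f\in H^1(\square_t)$,
\[
\Big(\int W_r|f|^2\Big)^{1/2}\le\Big(\frac1{4t^2}\int_{\square_t}|f|^2\Big)^{1/2}+C\log\frac{2t}r\,\|\nabla f\|_{L^2(\square_t)} .
\]
Consequently $W_r\le CL(1-\Delta)$ on $L^2(\R^2)$ if $r\ge N^{-B}$, and $\int W_r|f|^2\le CL\|\nabla f\|^2$ if $f\in H^1_0(\square_t)$ with $t\le N^Br$. These two bounds hold for any bounded, compactly supported $W$.
\end{lemma}

\begin{proof}
Let $f_t$ be the mean of $f$ on $\square_t$. Poincar\'e's inequality bounds $\|W_r^{1/2}(f-f_r)\|$ by $C\|\nabla f\|_{L^2(\square_t)}$. It gives the same bound for $|f_{t'}-f_{t''}|$ when $t'\le t''\le\min(2t',t)$. Sum over dyadic scales.
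\end{proof}

We now condition on half of the particles, a device related to those of \cite{Lew,BH}. Let $\Psi\in\mathfrak H^N\cap H^1$ be normalized, let $\mathsf t=T[\Psi]/N$, and let $\E$ denote expectation under $|\Psi|^2$. Put $m=\lfloor N/2\rfloor$ and $Z=(x_{m+1},\dots,x_N)$. Let $\gamma_Z$ be the one-body density matrix of the normalized function $\Psi(\cdot,Z)$, and $\rho_Z$ its density. Let $\nu$ and $\nu_Z$ be the empirical measures of $(x_1,\dots,x_m)$ and of $Z$. Then
\[
\E\gamma_Z=\gamma_\Psi^{(1)},\qquad\rho_Z=\E[\nu\,|\,Z].
\]
Let $d(\nu,\nu')$ be the supremum of $|\nu(I)-\nu'(I)|$ over intervals $I$. By the two-sample Kolmogorov--Smirnov bound, the mean of $d(\nu,\nu_Z)$ over all relabellings of a configuration is at most $CN^{-1/2}$. The same is true if one label is kept fixed. Thus
\begin{equation}\label{eq:KS}
\int d(\nu,\nu_Z)\,f\le CN^{-1/2}\int f\qquad\text{if $f\ge0$ is symmetric in $x_2,\dots,x_N$.}
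\end{equation}
By Jensen's inequality, $\E\,d(\rho_Z,\nu_Z)\le CN^{-1/2}$ as well.

Set $\delta=N^{-1/20}$ and $t_0=N^{-1/100}$, and let $\mathcal O$ be the event $d(\rho_Z,\nu_Z)\le\delta$. Put $I_r(\rho)=\int W_r\rho^{\otimes3}$ if $r\ge t_0$, and $I_r(\rho)=\int\rho^3$ otherwise. In both cases $I_r(\rho)\le\int\rho^3$.

\begin{proposition}\label{prop:GN}
For $r\ge N^{-B}$,
\[
\E\,W_r(x_1-x_2,x_1-x_3)\le\E\big[\1_{\mathcal O}I_r(\rho_Z)\big]+CLN^{-1/40}(1+\mathsf t).
\]
\end{proposition}

\begin{proof}
Let $t=t(Z)$ be the smaller of $t_0$ and one quarter of the least diameter of $\lceil\delta N\rceil$ points of $Z$. Every interval of length $2t$ has $\nu_Z$-measure at most $2\delta$. Also
\[
t^{-2}\le t_0^{-2}+\frac C{(\delta N)^4}\sum_{i<j<k<l}\diam(x_i,x_j,x_k,x_l)^{-2}.
\]
The right side is symmetric in all variables. Its expectation is at most $C\delta^{-4}(1+\mathsf t)$, by Hardy's inequality in the three relative coordinates of four particles. So \eqref{eq:KS} and Jensen's inequality give
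\begin{equation}\label{eq:weighted}
\E\big[t^{-2}\big(d(\nu,\nu_Z)+d(\rho_Z,\nu_Z)+N^{-1}\big)\big]\le C\delta^6(1+\mathsf t).
\end{equation}

Let $K_Z=W_r$ if $t\le r$, and $K_Z=(2t)^{-2}\1(|x_1-x_2|<t,\,|x_1-x_3|<t)$ otherwise. By H\"older's inequality, $\int K_Z\rho^{\otimes3}\le I_r(\rho)$. By symmetry in $x_1,\dots,x_m$ and \eqref{eq:KS},
\[
\int\1(|x_1-x_2|<t)\,|\partial_2\Psi|^2\le2\int\big(2\delta+d(\nu,\nu_Z)\big)|\partial_1\Psi|^2\le C\delta\mathsf t .
\]
Lemma \ref{lem:Dyson} in the variables $x_2,x_3$ therefore gives $(\E W_r)^{1/2}\le(\E K_Z)^{1/2}+C(L\delta\mathsf t)^{1/2}$. Since $\E W_r\le CL(1+\mathsf t)$, we get $\E W_r\le\E K_Z+CL\delta^{1/2}(1+\mathsf t)$.

The supremum of $K_Z$, and its total variation in each variable, are at most $Ct^{-2}$. Hence \eqref{eq:weighted} allows us to replace $\E K_Z$ by $\E\int K_Z\di\nu^{\otimes3}$, and then by $\E\int K_Z\rho_Z^{\otimes3}$. It also shows that the complement of $\mathcal O$ contributes at most $C\delta^5(1+\mathsf t)$.
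\end{proof}

\section{The penalized Hamiltonian}\label{sec:pin}

In this section and the next one, we assume
\begin{equation}\label{eq:standing}
r\ge N^{-B},\qquad|b-\fb|\le N^{-1}\log N,
\end{equation}
and all estimates, including $o(1)$ terms, are uniform in $r$ and $b$. Put
\[
\phi_1(x)=\max\{-L,\min\{x,L\}\},\qquad\phi_2=\phi_1^2-m_L,\qquad m_L=\int\phi_1^2Q^2 .
\]
Then $\int\phi_jQ^2=0$, and $m_L-1/4$ is negligible. For a probability measure $\rho$, let
\[
\sigma(\rho)=\Big(\int\phi_1\di\rho,\int\phi_2\di\rho\Big),\qquad\varpi(\rho)=L^{-20}|\sigma(\rho)|^8\le1 .
\]
Without argument, $\sigma$ and $\varpi$ are evaluated at the empirical measure of $(x_1,\dots,x_N)$. The penalized Hamiltonian is
\[
P=T-gV_r+N|\sigma|^2+\cT,\qquad\cT[\Psi]=\int\varpi|\nabla\Psi|^2 ,
\]
and $e(r,b)$ is the bottom of its spectrum. The term $N|\sigma|^2$ fixes the centre and the width. The term $\cT$ excludes very narrow solitons and is otherwise too small to matter.

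\subsection{Expansion around the soliton}
Let $q=1-|Q\rangle\langle Q|$ and $h=q(1-\partial^2)q$. As in \cite{LNSS}, we identify $\mathfrak H^N$ with the subspace $\{\cN\le N\}$ of the Fock space $\mathcal F$ over $Q^\perp$, where $\cN$ counts the particles outside $Q$. We denote by $c^*,c$ the creation and annihilation operators on $\mathcal F$, and put
\[
\cK=\mathrm d\Gamma(h)\ge\cN,\qquad\|\Theta\|_{(k)}=\|(1+\cK)^{k/2}\Theta\| .
\]
Note that $T\le C(N+\cK)$. The substitution rules of \cite{LNSS} give
\begin{align}
T&=(N-\cN)\|Q'\|^2-\big(c^*(qQ'')\sqrt{N-\cN}+\text{h.c.}\big)+\cK-\cN,\label{eq:T}\\
N\sigma_j&=\big(c^*(\phi_jQ)\sqrt{N-\cN}+\text{h.c.}\big)+\mathrm d\Gamma(q\phi_jq),\label{eq:sigma}\\
gV_r&=b\sum_{j,k=0}^3N^{1-(j+k)/2}\,V_{jk}\,\vartheta_{jk}(\cN).\label{eq:V}
\end{align}
Here $\vartheta_{jk}=1+O((\cN+1)/N)$ and $\vartheta_{00}=1-3\cN/N+O(\cN^2/N^2)$. With $I,I'\subset\{1,2,3\}$,
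\[
\langle\Theta,V_{jk}\Theta'\rangle=\frac16\sum_{|I|=j,\,|I'|=k}\int_{\R^3}W_r\,\langle\Theta_I,\Theta'_{I'}\rangle,\qquad\Theta_I=\prod_{i\notin I}Q(x_i)\prod_{i\in I}c_{x_i}\Theta .
\]
Let $r\le1$, and put $m_j(\Theta)^2=\int W_r\|\Theta_I\|^2$ for $|I|=j$. Then $|\langle\Theta,V_{jk}\Theta'\rangle|\le Cm_j(\Theta)m_k(\Theta')$. The one-dimensional Sobolev inequality and Lemma \ref{lem:Dyson} give
\begin{equation}\label{eq:m}
\begin{gathered}
m_0\le C\|\Theta\|,\qquad m_1\le C\|\cN^{1/2}\Theta\|,\\
m_2^2\le C\|\cN\Theta\|\,\|\cN^{1/2}\cK^{1/2}\Theta\|,\qquad m_3^2\le CL\|\cN\cK^{1/2}\Theta\|^2 .
\end{gathered}
\end{equation}

A dot will denote $(r\partial_r)^n$ for a fixed $n\ge1$. This replaces $W$ by a smooth, compactly supported kernel of integral zero, so the bounds from \eqref{eq:m} remain true. The first moments of that kernel vanish too, by permutation symmetry. Taylor's formula therefore gives
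\begin{equation}\label{eq:low}
|\dot V_{00}|\le Cr^2,\qquad\dot V_{10}=c^*(f)\ \text{ with }\|f\|\le Cr^2,\qquad\pm\dot V_{11}\le Cr^2\cK .
\end{equation}
For the last bound, note that $y\mapsto\int(\bar uQ)(x)\,(uQ)(x-y_1)\,Q^2(x-y_2)\di x$ has $C^2$ norm at most $C\|u\|_{H^1}^2$.

The terms that create two or three particles need more care. On the Fock space over $L^2(\R)$, write $a^*(f)=\int f\,a^*_{x_1}\cdots a^*_{x_j}$, and let $\Pi$ be the projection onto $\mathcal F$. Then
\[
\cC:=bV_{20}+bN^{-1/2}V_{30}=\Pi\,\cC_0,\qquad\cC_0=a^*(f_2)+a^*(f_3),
\]
where
\[
f_2=\frac b2\,Q^{\otimes2}\int W_r\,Q(x_3)^2\di x_3,\qquad f_3=\frac b{6\sqrt N}\,W_r\,Q^{\otimes3}.
\]
With $\hat f(k)=\int fe^{-ik\cdot x}$, we have
\begin{equation}\label{eq:f3}
\hat f_3(k)=\frac b{6\sqrt N}\iint W(y)\,e^{ir(k_2y_1+k_3y_2)}e^{-i(k_1+k_2+k_3)x}\,Q(x)Q(x-ry_1)Q(x-ry_2)\di x\di y,
\end{equation}
and a similar formula for $\hat f_2$. Integration by parts and Taylor's formula yield, for $j=2,3$,
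\begin{equation}\label{eq:Fourier}
|\hat f_j|\le CY_j,\qquad|\hat{\dot f}_j|\le Cr^2\langle k\rangle^2Y_j,\qquad Y_j(k):=N^{1-j/2}\langle k_1+\dots+k_j\rangle^{-2}\langle rk\rangle^{-4}.
\end{equation}
With $\epsilon:=r^{1/2}+N^{-1/2}$, direct integration gives
\begin{equation}\label{eq:Y}
\|Y_j\|\le\frac{C\epsilon}r,\qquad\|\langle k\rangle Y_j\|\le\frac{C\epsilon}{r^2},\qquad\|\langle k_i\rangle^{-1}Y_j\|\le\frac{C\epsilon}{r^{1/2}} .
\end{equation}
For $j=2$ one may replace $\epsilon$ by $r^{1/2}$. In particular $\|\dot f_2\|_{H^{-1}}\le Cr^{1/2}$.

The limiting quadratic Hamiltonian is
\begin{multline*}
\mathbb H=\mathrm d\Gamma\Big(q\big(-\partial^2+\tfrac{\pi^2}4-\tfrac32\fb Q^4\big)q\Big)-\frac\fb2\int Q^4(c_x^*c_x^*+c_xc_x)\di x\\
+\sum_{\varphi\in\{x,\,x^2-1/4\}}\big(c^*(\varphi Q)+c(\varphi Q)\big)^2 .
\end{multline*}
Its classical symbol is the form \eqref{eq:Hess}, which is equivalent to $\|v\|_{H^1}^2$. So its one-body part $\mathsf h$ and its pairing operator $\mathsf k$ satisfy $\mathsf h\ge c$ and $\|\mathsf h^{-1/2}\mathsf k\mathsf h^{-1/2}\|<1$. Moreover $\mathsf k\mathsf h^{-1/2}$ is Hilbert--Schmidt. Under these conditions, \cite[Theorems 1 and 2]{NNS} show that $\mathbb H$ is bounded from below and that a bounded Bogoliubov transformation turns it into $E_*+\mathrm d\Gamma(\xi)$. Here $\xi\ge c>0$, because the symbol is coercive. Thus $\mathbb H$ has a unique ground state $\Omega$, with energy $E_*$ and a gap. Applying the lower bound to $\mathbb H-c\cK$ for small $c$, we also get $1+\cK\le C(\mathbb H-E_*+1)$.

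Finally, with $\mathcal D_r$ defined in \eqref{eq:D}, let
\[
\mathcal E_r=\|Q'\|^2-bV_{00}=\frac{\fb-b}{12}+\frac b6\mathcal D_r(Q).
\]

\begin{lemma}\label{lem:exp}
Let $r\le1$ and $1\le M\le N$. On $\{\cN\le M\}$,
\[
\pm(P-\cT-N\mathcal E_r-\mathbb H)\le L^C\big(\sqrt{M/N}+\sqrt r\big)(1+\cK)+CNr^3 .
\]
The same bound holds for $\pm g\dot V_r$, with $Nr^2$ in place of $Nr^3$. Moreover $0\le\cT\prec1+\cK$, and $|\langle\Theta',\cT\Theta\rangle|\prec N^{-3}\|\Theta'\|_{(1)}\|\Theta\|_{(1)}$ if $\Theta\in\{\cN\le L^C\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:m}, applied in each sector of $\cN$, the terms of \eqref{eq:V} with $j+k\ge3$ are $O_\prec(\sqrt{M/N})(1+\cK)$. The same is true of the errors made in replacing $\sqrt{N-\cN}$ by $\sqrt N$, in replacing the $\vartheta_{jk}$ by their expansions, and in keeping only the leading part of \eqref{eq:sigma}.

In the remaining terms, other than the constant, we let $r\to0$ by integrating \eqref{eq:low} and the bound on $\|\dot f_2\|_{H^{-1}}$. We also replace $b$ by $\fb$. The linear terms then cancel by \eqref{eq:EL}. The error from $r$ in these terms is $C\sqrt Nr^2(1+\cN)^{1/2}\le Cr(1+\cK)+CNr^3$. The multiples of $\cN$ give $-\|Q'\|^2+\fb/4=\pi^2/4$. This proves the first bound. The bound on $g\dot V_r$ follows from the same estimates.

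On the full tensor product $L^2(\R^N)$, the operator $\sigma_j$ changes $\cN$ by at most one, and $\sigma_j^2\prec(\cN+1)/N$. Since $\langle\Theta',\cT\Theta\rangle=N\langle\partial_1\Theta',\varpi\,\partial_1\Theta\rangle$, eight applications of this give the last bound. To bound $\cT[\Theta]$ in general, write $\partial_1=\partial_1q_1+\partial_1(1-q_1)$. Use $\varpi\le1$ on the first part and $\varpi\le|\sigma|^2$ on the second.
\end{proof}

\subsection{Spectral gap and localization}
Let $r_*=L^{C_*}N^{-1/2}$. The constant $C_*$ will be fixed in Lemma \ref{lem:crude}, which uses only part (a) below.

\begin{proposition}\label{prop:gap}\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item We have $1+\cK+N\min(r,1)^2\prec P+L$.
\item Let $r\le r_*$. Then $e=N\mathcal E_r+E_*+o(1)$ is a simple eigenvalue, at distance at least $c>0$ from the rest of the spectrum, and
\[
1+\cK\prec P-e+1\prec1+\cK .
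\]
\item Let $r\le r_*$ and let $\Psi\ge0$ be the ground state. For some $C$, the norm $\|\1(\cN>L^C)\Psi\|_{(1)}$ is negligible. Outside a set of negligible $\Psi^2$-measure, $\max|x_i|\le L/10$ and $|\sigma|\le L^CN^{-1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:GN} for an arbitrary state. The maps $\sigma$ and $\varpi$ are $L^C$-Lipschitz for $d$. By \eqref{eq:KS} we may evaluate them at $\nu_Z$, and on $\mathcal O$ at $\rho_Z$. Proposition \ref{prop:GN} then bounds the expectation of $P/N$ from below by
\[
\E\Big[\big(1+\1_{\mathcal O}\varpi(\rho_Z)\big)\tr(-\partial^2\gamma_Z)+\1_{\mathcal O}\Big(|\sigma(\rho_Z)|^2-\frac\fb6I_r(\rho_Z)\Big)\Big]-L^CN^{-1/40}(1+\mathsf t).
\]
On $\mathcal O$ we apply Lemma \ref{lem:one}. The complement has probability at most $C\delta^9$, and there we use $\tr(-\partial^2\gamma)\ge c\tr(h\gamma)-C$. We obtain
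\begin{equation}\label{eq:apriori}
P\ge L^{-C}\big(\cK+\1(r\ge t_0)N\min(r,1)^2\big)-L^CN^{39/40}.
\end{equation}
This proves (a) for $r\ge t_0$.

The form $P$ changes $\cN$ by at most $9$. Suppose that $\pm(P-E)\le\mathcal A$ for some number $E$ and some $\mathcal A$ commuting with $\cN$. If $f=f(\cN)$ has Lipschitz constant $C/M$, the localization formula of \cite{LNSS} reads
\begin{equation}\label{eq:IMS}
\pm\Big(fPf-\frac{f^2P+Pf^2}2\Big)\le CM^{-2}\mathcal A\,\1\big(\operatorname{dist}(\cN,\operatorname{supp}f')\le9\big).
\end{equation}
For $r\le t_0$, take $M=N^{49/50}\ge Nr^2$ and a partition $f^2+\bar f^2=1$, with $f=1$ on $[0,M]$ and $f=0$ beyond $2M$. With $\mathcal A=L^C(N+\cK)$, the error is at most $N^{-1/2}(1+\cK)$. On the support of $\bar f$, \eqref{eq:apriori} gives $P\ge L^{-C}(\cK+M)$. On the support of $f$, Lemma \ref{lem:exp} gives
\[
P\ge N\mathcal E_r+E_*+\tfrac12(\mathbb H-E_*)-CNr^3-o(1).
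\]
Together with \eqref{eq:DQ}, this proves (a). For $r\le r_*$ it gives
\[
P-N\mathcal E_r-E_*\ge c\,(1-|f\Omega\rangle\langle f\Omega|)-o(1).
\]
The trial state $\1(\cN\le L)\Omega$ gives the matching upper bound. This proves the formula for $e$ and the gap, and shows that $\Psi\to\Omega$ up to a phase. The form bounds in (b) follow from (a) and from Lemma \ref{lem:exp} with $M=N$.

For (c), let $f_k$ increase from $0$ to $1$ on $[2kM_1,(2k+1)M_1]$. By (b), \eqref{eq:IMS} and the eigenvalue equation,
\[
\|f_k\Psi\|_{(1)}^2\prec(P-e+1)[f_k\Psi]\prec M_1^{-2}\|f_{k-1}\Psi\|_{(1)}^2+M_1^{-1}\|f_k\Psi\|_{(1)}^2 .
\]
If $M_1$ is a large power of $L$, this gives $\|f_k\Psi\|_{(1)}\le\frac12\|f_{k-1}\Psi\|_{(1)}$. Iterating $\lfloor L\rfloor$ times proves the first claim.

For symmetric $F$ we have $(P-e)[F\Psi]=\int(1+\varpi)|\nabla F|^2\Psi^2$. So the gap is a Poincar\'e inequality for $\Psi^2$. By the argument of Gromov and Milman \cite{GM}, a symmetric $1$-Lipschitz function exceeds its median by $u$ with probability at most $Ce^{-cu}$. The functions $\pm\sqrt N\sigma_j$ have Lipschitz constants and medians $O_\prec(1)$. The median of $\max|x_i|$ is at most $L/20$ for large $N$. Indeed, with $\chi=\1(|x|>L/20)$,
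\[
\sum_i\chi(x_i)\le2N\int\chi Q^2+2\,\mathrm d\Gamma(q\chi q).
\]
The expectation of the right side tends to zero in any fixed vector with bounded $\cN$, and such vectors approximate $\Omega$, hence $\Psi$. This proves (c).
\end{proof}

\subsection{The scale anomaly}
The following computation produces the logarithm in \eqref{eq:Heff}. The constant $c_W>0$ is defined in \eqref{eq:DQ}.

\begin{proposition}[\textbf{Dependence of the energy on the range}]\label{prop:anomaly}\leavevmode\\
Let $r\le r_*$ and let $\Psi$ be the ground state of $P$. For derivatives of any fixed order,
\begin{equation}\label{eq:dotV}
\pm g\dot V_r\prec1+\cK,\qquad\|g\dot V_r\Psi\|_{(-1)}\prec\epsilon+Nr^2 .
\end{equation}
Moreover $\partial_be=-(1+o(1))N/12$, and
\begin{equation}\label{eq:anomaly}
r\partial_re=\frac{\fc+o(1)}N+(2c_W+o(1))Nr^2+O(r).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:gap}, $\|\Psi\|_{(1)}\prec1$, and we may replace $\Psi$ by $\1(\cN\le L^C)\Psi$ at the price of negligible errors. Then \eqref{eq:dotV} follows from Lemma \ref{lem:exp}. The formula for $\partial_be=-b^{-1}gV_r[\Psi]$ follows from \eqref{eq:V} and \eqref{eq:m}.

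In the rest of the proof a dot denotes $r\partial_r$, and all vectors have at most $L^C$ particles. We have to compute $r\partial_re=-g\dot V_r[\Psi]$. Note that $\epsilon^2\le2(r+1/N)$, so errors $O_\prec(N^{-c}\epsilon^2)$ are admissible.

\medskip\noindent\textbf{Step 1: the eigenvalue equation.} We claim that
\begin{equation}\label{eq:eq}
|\langle\Theta,(1+\cK-\cC)\Psi\rangle|\prec\|\Theta\|+N^{-1}\|\Theta\|_{(1)} .
\end{equation}
To see this, examine the other terms in $\langle\Theta,(P-e)\Psi\rangle=0$. The constant $N\mathcal E_r-e$, the functions of $\cN$, the sum of the linear terms and $N|\sigma|^2$ have norm $O_\prec(1)$ on our vectors. By \eqref{eq:m}, a term of \eqref{eq:V} with $k\ge1$ and $j+k\ge2$ is bounded, up to powers of $L$, by
\[
\|\Theta\|\quad(j\le1),\qquad N^{-1/2}\|\Theta\|^{1/2}\|\Theta\|_{(1)}^{1/2}\quad(j=2),\qquad N^{-1}\|\Theta\|_{(1)}\quad(j=3).
\]
The factors $\vartheta_{20}-1$, $\vartheta_{30}-1$ and the form $\cT$ contribute $O_\prec(N^{-1})\|\Theta\|_{(1)}$. This proves \eqref{eq:eq}.

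Let $\Lambda=N^{1/10}$, $\Psi_>=\1(\cK>\Lambda^2)\Psi$ and $\Psi_<=\Psi-\Psi_>$. By \eqref{eq:m}, $|\langle\Psi_>,\cC\Psi\rangle|\prec\Lambda^{-1/2}\|\Psi_>\|_{(1)}$. Taking $\Theta=\Psi_>$ in \eqref{eq:eq}, we obtain the first of the bounds
\begin{equation}\label{eq:reg}
\|\Psi_>\|_{(1)}\prec\Lambda^{-1/2},\qquad\|\Psi_<\|_{(2)}\prec\Lambda .
\end{equation}
The second is immediate.

\medskip\noindent\textbf{Step 2: all terms except $\dot\cC$ and its adjoint.} By \eqref{eq:DQ}, the term $j=k=0$ contributes $(2c_W+o(1))Nr^2$ to $r\partial_re$. By \eqref{eq:low}, the other terms with $j,k\le1$ are $O_\prec(\sqrt Nr^2)=o(Nr^2)$.

Let $j,k\ge1$ and $j+k\ge3$. Since $\dot W_r=-\operatorname{div}(yW_r)$,
\[
|\langle\Theta,\dot V_{jk}\Theta'\rangle|\le Cr\big(m_j'(\Theta)m_k(\Theta')+m_j(\Theta)m_k'(\Theta')\big),\qquad m_j'(\Theta)^2:=\int W_r\|\nabla\Theta_I\|^2 .
\]
The integral of $W_r$ over the variables outside $I$ is at most $Cr^{1-j}$, so $m_j'(\Theta)\prec r^{(1-j)/2}\|\Theta\|_{(1)}$. Lemma \ref{lem:Dyson} gives $m_j'(\Theta)\prec\|\Theta\|_{(2)}$. The first bound shows that
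\[
N^{1-(j+k)/2}|\langle\Theta,\dot V_{jk}\Theta'\rangle|\prec\epsilon^2\|\Theta\|_{(1)}\|\Theta'\|_{(1)} .
\]
We use this when one of the two vectors is $\Psi_>$. When both are $\Psi_<$, we use the second bound. By \eqref{eq:reg}, the total is $O_\prec(\epsilon^2\Lambda^{-1/2}+N^{-1/2}\Lambda r)$, which is admissible.

\medskip\noindent\textbf{Step 3: reduction of $\dot\cC$ to a second-order expression.} On the Fock space over $L^2(\R)$, put
\[
\cK_0=1+\mathrm d\Gamma(1-\partial^2),\qquad\Theta_0=\cK_0^{-1}\dot\cC_0\Psi .
\]
By \eqref{eq:Fourier} and \eqref{eq:Y}, $\|\Theta_0\|\prec r\epsilon$ and $\|\Pi\Theta_0\|_{(1)}\le C\|\cK_0^{1/2}\Theta_0\|\prec\epsilon$. The same bounds show that the factors $\vartheta_{j0}-1$ in front of $\dot\cC$ cost $O_\prec(\epsilon/N)$. It remains to compute $2\operatorname{Re}\langle\Psi,\dot\cC\Psi\rangle$, where $\langle\Psi,\dot\cC\Psi\rangle=\langle\cK_0\Psi,\Theta_0\rangle$.

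We have $\|(1-\Pi)\cK_0\Psi\|\prec1$. Also $\|(1-q^{\otimes2})f_2\|\le C$ and $\|(1-q^{\otimes3})f_3\|\le C(Nr)^{-1/2}$, so $\|(1-\Pi)\cC_0\Psi\|\prec1+(Nr)^{-1/2}$. Applying \eqref{eq:eq} to $\Theta=\Pi\Theta_0$, we find
\begin{equation}\label{eq:second}
\langle\Psi,\dot\cC\Psi\rangle=\langle\cC_0\Psi,\cK_0^{-1}\dot\cC_0\Psi\rangle+O_\prec(\epsilon^3).
\end{equation}

\medskip\noindent\textbf{Step 4: evaluation.} In the $n$-particle sector and in momentum variables,
\[
a^*(f_j)\Psi=j!\sqrt{\frac{(n-j)!}{n!}}\sum_{I\subset\{1,\dots,n\},\,|I|=j}\hat f_j(k_I)\,\hat\Psi_{n-j}(k_{I^c}).
\]
The main term in \eqref{eq:second} is thus a sum over $O_\prec(1)$ pairs $(I,I')$. In each of them, $\cK_0^{-1}|\hat{\dot f}_{j'}(k_{I'})|\le Cr^2Y_{j'}(k_{I'})$.

If $I\ne I'$, choose $i$ in the symmetric difference. Then $k_i$ is an argument of the kernel on one side and of $\hat\Psi$ on the other. Insert $\langle k_i\rangle^{-1}\langle k_i\rangle$ and use the Cauchy--Schwarz inequality and \eqref{eq:Y}. The term is $O_\prec(\epsilon^2r^{1/2})$. If $I=I'$, we replace $\cK_0^{-1}$ by $\langle k_I\rangle^{-2}$. The difference is at most $\langle k_I\rangle^{-3}(n+|k_{I^c}|^2)^{1/2}$, which again costs $O_\prec(\epsilon^2r^{1/2})$. Up to admissible errors,
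\[
\langle\Psi,\dot\cC\Psi\rangle=2\langle f_2,(1-\Delta)^{-1}\dot f_2\rangle+6\langle f_3,(1-\Delta)^{-1}\dot f_3\rangle .
\]
The first term is at most $Cr^2\|Y_2\|^2\le Cr$ in modulus, without logarithms. In the second we use \eqref{eq:f3} and the variables $k_1+k_2+k_3$ and $p=r(k_2,k_3)$. By dominated convergence, justified by \eqref{eq:Fourier}, $N$ times its real part tends to
\[
\frac{\fb^2}6\int Q^6\cdot\int_{\R^2}\frac{\frac12\,p\cdot\nabla|\hat W(p)|^2}{p_1^2+p_2^2+(p_1+p_2)^2}\,\frac{\di p}{4\pi^2}=-\frac{\fb^2}{12}\cdot\frac1{4\sqrt3\,\pi}=-\frac\fc2 .
\]
Here we used that $\hat W(0)=1$ and that the quadratic form in the denominator has determinant $3$. Multiplying by $-2$ gives \eqref{eq:anomaly}.
\end{proof}

\section{The angular operator}\label{sec:ang}

We write $A=A_{r,b}$. If $z\in D$ and $(X,\lambda)$ is close to $(0,1)$, then all $|x_i|\le L$, and hence
\begin{equation}\label{eq:exactpin}
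\sigma=(X,\ X^2+\lambda^2/4-m_L).
\end{equation}
In this region the penalization does not depend on $z$.

\begin{lemma}\label{lem:crude}
We have $A^0\le CN+L^C(A+L^C)$. If $C_*$ is large enough, then $A\ge1$ for all $r\ge r_*$.
\end{lemma}

\begin{proof}
Let $\Phi\in H^1_0(D)$ be symmetric and normalized. For $\lambda,\lambda'\in[1/2,2]$, the function $V_{r/\lambda}(z)$ and its first two $\lambda$-derivatives are bounded by $\widetilde V_r(\lambda'z)$, where $\widetilde V_r$ is built from a larger compactly supported kernel. Apply Lemma \ref{lem:Dyson} to the product of $\Phi$ and a fixed bump function of $(X,\lambda)$. This shows that $\lambda^{-2}A_{r/\lambda,b}[\Phi]$ has second derivative $O_\prec(A^0[\Phi])$ on $[1/2,2]$.

Now let $G$ be a normalized bump function of width $N^{-1/2}$, even in $X$ and in $\lambda-1$, and put $\Theta=G\otimes\Phi$. By \eqref{eq:polar}, \eqref{eq:exactpin} and Taylor's formula,
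\[
P[\Theta]\le C+A[\Phi]+L^CN^{-1}A^0[\Phi],\qquad A^0[\Phi]\le2T[\Theta]\le C(N+\cK[\Theta]).
\]
Proposition \ref{prop:gap}(a) now gives $\cK[\Theta]+N\min(r,1)^2\le L^C(A[\Phi]+L^C)$. Both claims follow.
\end{proof}

Let $\1_{\rm out}$ be the indicator function of $\{\max|z_i|\ge L/8\}$.

\begin{proposition}\label{prop:ang}
There is a sequence $\varepsilon_N\to2$ such that the following hold for $r\le r_*$, with $\Phi=\Phi_{r,b}$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $\mu=e-\varepsilon_N+O_\prec\big(N^{-1}(\epsilon+Nr^2+|\mu|)\big)$.
\item $A-\mu\ge c\,(1-|\Phi\rangle\langle\Phi|)$ and $\|r\partial_r\Phi\|\prec\epsilon+Nr^2$.
\item The norm $\|\1_{\rm out}\Phi\|$ is negligible, and $A^0[\Phi]/N\to\|Q'\|^2$. Under $\Phi^2$, the empirical measure of $z$ converges weakly to $Q^2$ in probability, and each of its moments has bounded expectation.
\end{enumerate}
\end{proposition}

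\begin{proof}
Let $\mathcal W=\{|X|,|\lambda-1|<L^CN^{-1/2}\}$, with $C$ large. Let $P'$ be the Dirichlet restriction of $P$ to $\mathcal W\times D$. By Proposition \ref{prop:gap}(c), there is a cutoff $F$, supported in this set and with $|\nabla F|\le C$, that equals $1$ outside a set of negligible $\Psi^2$-measure. Then $(P-e)[F\Psi]$ is negligible. So the lowest eigenvalue and the ground state of $P'$ agree with $e$ and $\Psi$ up to negligible errors, the latter in $\|\cdot\|_{(1)}$. Also, $P'$ has a gap.

Let $\varepsilon_N$ and $G\geq0$ be the lowest eigenvalue and the ground state of the Dirichlet operator
\[
h_{\mathcal W}=N^{-1}(-\partial_X^2-4\partial_\lambda^2)+N|\sigma|^2\quad\text{on }\mathcal W,
\]
with $\sigma$ given by \eqref{eq:exactpin}. In the variables $y=\sqrt N(X,(\lambda-1)/2)$, this is $-\Delta+|y|^2+O_\prec(N^{-1/2})$ on a large centred rectangle. Hence $\varepsilon_N\to2$ and $|\int(\lambda-1)G^2|\prec1/N$.

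We compare $P'$ with $\hat P=h_{\mathcal W}+A$. Let $A_j=(r\partial_r)^jA$. For $j\ge1$ this is a multiplication operator of norm at most $C_jN^{2B+1}$. By Taylor's formula in $\log r$, to a large fixed order $K$,
\begin{equation}\label{eq:R}
\mathcal R:=P'-\hat P=\sum_{j=0}^Kw_j(\lambda)A_j+\cT+O(N^{-10}),\qquad w_j=\frac{(-\log\lambda)^j}{j!\,\lambda^2}-\delta_{j0}.
\end{equation}
On $\mathcal W\times D$ we have $|w_j|\prec N^{-\max(j,1)/2}$ and $\cT\prec N^{-4}T$. The averages $\bar w_j=\int w_jG^2$ are all $O_\prec(1/N)$.

In the same way, for $k\ge1$, the partial expectation of $-g(r\partial_r)^kV_r$ in $G$ is $A_k+\sum_{j=0}^K\bar w_jA_{k+j}+O(N^{-10})$. We invert this relation with the truncated reciprocal of the power series $1+\sum_j\bar w_jt^j$, whose $j$-th coefficient is $O_\prec(N^{-j/2})$. For normalized $\Phi',\Phi''$ we get
\begin{equation}\label{eq:unsmear}
|\langle\Phi',A_k\Phi''\rangle|\le C\sum_{j=k}^{k+K}\big|\langle G\otimes\Phi',g(r\partial_r)^jV_r\,G\otimes\Phi''\rangle\big|+CN^{-10}.
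\end{equation}
Write $|\Phi'|_+=\|G\otimes\Phi'\|_{(1)}$ and $\hat A=A+\varepsilon_N-e+1$. By \eqref{eq:dotV} and \eqref{eq:unsmear}, $|A_k[\Phi']|\prec|\Phi'|_+^2$ for $k\ge1$. Since $|e|\prec1$, \eqref{eq:R} gives
\[
(P-e+1)[G\otimes\Phi']=(1+\bar w_0)\hat A[\Phi']+O_\prec(N^{-1})|\Phi'|_+^2 .
\]
By Proposition \ref{prop:gap}(b), we conclude that $|\Phi'|_+^2\prec\hat A[\Phi']\prec|\Phi'|_+^2$. Using also $T\le h_{\mathcal W}+2A^0\prec N(\hat P-e+1)$, we obtain
\[
\pm\mathcal R\prec N^{-1/2}(\hat P-e+1).
\]
By the min-max principle, $\mu+\varepsilon_N=e+O_\prec(N^{-1/2})$, and $A$ has a gap.

Put $u=G\otimes\Phi$. Then $(P'-\mu-\varepsilon_N)u=\mathcal Ru$. Let $\|\cdot\|_*$ be the norm dual to the form $P'-e+1$. The gap and the spectral theorem give, up to negligible errors,
\begin{equation}\label{eq:Temple}
\|u-\Psi\|_{(1)}\prec\|\mathcal Ru\|_*,\qquad|\mu+\varepsilon_N-e|\le|\mathcal R[u]|+C\|\mathcal Ru\|_*^2 .
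\end{equation}
In particular $\|u-\Psi\|_{(1)}\prec N^{-1/2}$. Inserting this and \eqref{eq:dotV} into \eqref{eq:unsmear}, we get
\[
|\langle\Phi',A_k\Phi\rangle|\prec(\epsilon+Nr^2)\,|\Phi'|_+\qquad(k\ge1).
\]
For $k=1$, first-order perturbation theory gives the bound on $r\partial_r\Phi$. Let $\tau=\epsilon+Nr^2+|\mu|\prec1$. Since $A_0\Phi=\mu\Phi$, \eqref{eq:R} now yields $\|\mathcal Ru\|_*\prec N^{-1/2}\tau$ and $|\mathcal R[u]|\prec\tau/N$. So (a) follows from \eqref{eq:Temple}.

For (c) we use $\|u\|_{(1)}\prec1$. By \eqref{eq:T}, $T[u]/N\to\|Q'\|^2$, which gives the limit of $A^0[\Phi]/N$. For bounded $f$, the analogue of \eqref{eq:sigma} gives $\|(N^{-1}\sum f(x_i)-\int fQ^2)u\|\prec N^{-1/2}\|f\|_\infty$. On the support of $u$ we have $|x_i|\le L$ and $|x_i-z_i|\prec N^{-1/2}$. The claims on the empirical measure follow. Finally, $\|u-\Psi\|\to0$, so the median of $\max|z_i|$ under $\Phi^2$ is at most $L/9$. The gap of $A$ and \cite{GM} then bound $\|\1_{\rm out}\Phi\|$.
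\end{proof}

\begin{corollary}\label{cor:mu}
Let $b_*=12(E_*-2)$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item For large $N$, $\mu(r,b)\ge1/20$ whenever $r\ge N^{-B}$ and $0\le b\le\fb+(b_*-1)/N$.
\item Let $r_N\ge N^{-B}$ and $Nr_N\to0$. Then $\fb_N(r_N)=\fb+b_*/N+o(1/N)$. If $N^2(\fb_N(r_N)-b_N)\to\kappa$, then, uniformly for $r=r_N/\lambda\in[N^{-B},r_*]$,
\begin{equation}\label{eq:mu}
N\mu(r,b_N)=\frac\kappa{12}-(\fc+o(1))\log\lambda+(c_W+o(1))(Nr)^2+O(Nr)+o(1).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
For $r\le r_*$, Propositions \ref{prop:gap} and \ref{prop:ang} give
\[
\mu=\frac{N(\fb-b)+b_*}{12}+\frac{Nb}6\mathcal D_r(Q)+o(1).
\]
Together with Lemma \ref{lem:crude} and monotonicity in $b$, this proves (a) and the expansion of $\fb_N$. By Proposition \ref{prop:ang}(a), $e(r_N,\fb_N)=\varepsilon_N+o(1/N)$. Integrate the two derivatives of Proposition \ref{prop:anomaly}, first from $\fb_N$ to $b_N$ and then from $r_N$ to $r$. A second use of Proposition \ref{prop:ang}(a) gives \eqref{eq:mu}.
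\end{proof}

\section{Collapse of the many-body states: proofs of the theorems}\label{sec:proofs}

Until Section \ref{sec:BEC}, $r=r_N$ and $b=b_N$ are as in Corollary \ref{cor:mu}(b).

\subsection{Configurations with a distant particle}
We first show that the restriction to $D$ is harmless. Let
\[
\psi(u)=\big(N^{32|u|/L-6}-N^{-2}\big)_+,\qquad\varrho^2=\sum_i\psi(z_i)^2,\qquad\bar\varrho=\min(\varrho,\pi/2),
\]
and define
\[
\chi_0=\cos\bar\varrho,\qquad\chi_i=\frac{\psi(z_i)}\varrho\sin\bar\varrho\quad(1\le i\le N).
\]
Then $\sum_{i=0}^N\chi_i^2=1$. The function $\chi_0$ is symmetric and supported in $\{\max|z_i|\le L/4\}$. For $i\geq1$, $\chi_i$ is supported in $\{|z_i|\ge L/8\}$. We have $|\psi'|\le CL^{-1/2}(\psi+N^{-2})$. The map $(\psi(z_i))_i\mapsto(\chi_i)_i$ has differential of norm at most $C/(1+\varrho)$, and $x\mapsto z$ has differential of norm $1/\lambda$. Therefore
\begin{equation}\label{eq:chi}
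\sum_{i=0}^N|\nabla\chi_i|^2\le CL^{-1}\lambda^{-2}\1_{\rm out}.
\end{equation}
A superscript $(n)$ will indicate an operator for $n$ particles.

\begin{lemma}\label{lem:escape}
On functions supported in $\{\diam x\le N^Br\}$, we have $T^{(n)}\ge gV_r^{(n)}$ for all $n\le N-1$, and
\begin{equation}\label{eq:escape}
T-gV_r\ge\chi_0\big(T-gV_r-CL^{-1}\lambda^{-2}\1_{\rm out}\big)\chi_0+\frac1{2N}\sum_{i=1}^N\chi_iT\chi_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_n=g\min(N/n,2)\ge g$. We prove by induction that $T^{(n)}\ge g_nV^{(n)}_r$ for $n\le N-1$, under the support condition. It suffices to treat symmetric functions, since symmetrizing $|\Psi|^2$ does not increase the kinetic energy.

For $n\le\sqrt N$, Lemma \ref{lem:Dyson} gives $g_nV^{(n)}_r\le CLgn^2T^{(n)}\le T^{(n)}$. Let $\sqrt N\le n\le N/2+1$, and rescale the state so that $\mathsf t=1$. By the support condition, the new range is at least $cN^{-B}\ge n^{-2B-1}$. We also have $g_n(n-1)(n-2)\le\fb/2+o(1)$. So the claim follows from Proposition \ref{prop:GN}, \eqref{eq:GN} and the inequality $\|(\sqrt{\rho_Z})'\|^2\le\tr(-\partial^2\gamma_Z)$.

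Now let $N/2+1<n\le N$. We use the coordinates, the cutoffs and the value of $L$ that belong to $n$ particles. Since $g_n=(1-1/n)g_{n-1}$, the induction hypothesis gives
\[
T^{(n)}-g_nV_r^{(n)}\ge\frac1nT^{(n)}-g_n\sum_{j<k<n}W_r(x_n-x_j,x_n-x_k).
\]
We estimate the last sum on functions $\Theta$ supported in $\{|z_n|\ge L/8\}$. Where $r\ge\lambda L/16$, it is at most $Cr^{-2}\le CL^{-2}\lambda^{-2}$, including the factor $g_n$. Elsewhere, only indices with $|z_j|,|z_k|\ge L/16$ contribute. Let $\zeta$ be a cutoff equal to $1$ for $|u|\ge L/16$ and to $0$ for $|u|\le L/32$. Apply the last bound of Lemma \ref{lem:Dyson} to $\zeta(z_j)\zeta(z_k)\Theta$, in the variables $x_j,x_k$. Since $\sum z_j^2=n/4$, at most $Cn/L^2$ indices satisfy $|z_j|\ge L/32$. Summing over $j$ and $k$, we get on such functions
\[
g_n\sum_{j<k<n}W_r(x_n-x_j,x_n-x_k)\le\frac CL\Big(\frac{T^{(n)}}n+\lambda^{-2}\Big)\le\frac C{Ln}T^{(n)} .
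\]
Here we used $T^{(n)}\ge\frac n2\lambda^{-2}$, which follows from \eqref{eq:polar}. The same argument applies to every particle. With the IMS formula and \eqref{eq:chi}, we obtain \eqref{eq:escape} for $n$ particles and coupling $g_n$. For $n=N$ this is the second claim.

For $n\le N-1$, the expansion $b_N=\fb+b_*/N+o(1/N)$ gives
\[
g_n(n-1)(n-2)\le\frac nN\,b_N\le\fb+\frac{b_*-1}n .
\]
Indeed, $b_N$ exceeds the right side by at most $3/N+C(N-n)/N^2$, while $b_N(N-n)/N\ge14(N-n)/N$. On the support, $\lambda\le\diam x$, so $r/\lambda\ge N^{-B}\ge n^{-B-1}$. By \eqref{eq:polar} and Corollary \ref{cor:mu}(a), the term with $\chi_0$ is nonnegative. This closes the induction.
\end{proof}

Put $v_N(\lambda)=N\mu(r_N/\lambda,b_N)-1/N$ if $r_N/\lambda\le r_*$, and $v_N(\lambda)=\frac N2\mu(r_N/\lambda,b_N)$ otherwise. Proposition \ref{prop:ang}(b),(c) in the first case, and Lemma \ref{lem:crude} in the second, show that $N$ times the bracket in \eqref{eq:escape} is bounded from below, on $\M\times D$, by
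\begin{equation}\label{eq:QN}
\mathcal Q_N=-\partial_X^2-4\partial_\lambda^2+\frac{v_N(\lambda)}{\lambda^2}+\frac N{2\lambda^2}\big(A_{r_N/\lambda,b_N}-\mu(r_N/\lambda,b_N)\big).
\end{equation}
In \eqref{eq:mu}, the sum of the two terms containing $Nr$ is bounded from below, because $c_W>0$. Hence, for $\lambda\le N^Br_N$,
\begin{equation}\label{eq:vN}
\begin{gathered}
v_N(\lambda)\to\frac\kappa{12}-\fc\log\lambda\quad\text{locally uniformly},\\
v_N\ge1\quad\text{for }\lambda\le\lambda_0,\qquad|v_N|\le C(1+|\log\lambda|)\quad\text{for }\lambda\ge\lambda_0,
\end{gathered}
\end{equation}
where $\lambda_0>0$ does not depend on $N$.

\subsection{Proof of Theorem \ref{thm:main}}
The expansion of $\fb_N$ is in Corollary \ref{cor:mu}. Since $\ell_N^{s+2}=N^{-2}$,
\[
\cH_N=N(T-gV_{r_N})+\cV+\cU,\qquad\cV=\frac1N\sum_i|x_i|^s,\qquad\cU[\Psi]=\frac{\mathsf a+o(1)}2\int U(y)\,p(r_N'y)\di y .
\]
Here $r_N'=N^{-\alpha}/\ell_N\to0$, and $p$ is the density of $x_1-x_2$ under $|\Psi|^2$. We have $\|(\sqrt p)'\|^2\le T[\Psi]/N$. By Sobolev's inequality, for every $\eta>0$,
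\begin{equation}\label{eq:U}
\pm\cU\le\eta\,T/N+C_\eta .
\end{equation}

\medskip\noindent\textbf{Step 1: states close to $J_NF$.} Let $\|F\|=1$ and $\|\Psi_N-J_NF\|\to0$. We claim that \eqref{eq:rdm} holds. If moreover $T[\Psi_N]/N$ is bounded, we claim that $\cU[\Psi_N]\to\int\frac{\mathsf a}{\pi\lambda}|F|^2$.

For the first claim we may assume, by density, that $F\in C_c^\infty(\M)$ and $\Psi_N=J_NF$. By Proposition \ref{prop:ang}(c), the empirical measure of $x$ converges in law to $Q_{X,\lambda}^2$, where $(X,\lambda)$ has law $|F|^2$. Also $T[\Psi_N]/N\to\int\|Q'_{X,\lambda}\|^2|F|^2$. So $\gamma^{(1)}_{\Psi_N}$ is precompact in trace norm. By the quantum de Finetti theorem \cite{LNR14}, along a subsequence, every $\gamma^{(k)}_{\Psi_N}$ converges in trace norm to $\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\di\mathbf P(u)$, for a probability measure $\mathbf P$ on the unit sphere. The law of $|u|^2$ under $\mathbf P$ is the limit law of the empirical measure. Fatou's lemma then gives $\int\|u'\|^2\di\mathbf P\le\int\||u|'\|^2\di\mathbf P$. Thus $u$ has constant phase almost surely, and \eqref{eq:rdm} follows.

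Under the kinetic bound, the densities $p$ are bounded and equicontinuous, so they converge locally uniformly. This gives the second claim.

\medskip\noindent\textbf{Step 2: upper bound.} For normalized $F\in C_c^\infty(\M)$, put
\[
\Psi_N=F(X,\lambda)\,\Phi_{r_N/\lambda,b_N}(z).
\]
By Proposition \ref{prop:ang}(b), $\|\partial_\lambda\Phi_{r_N/\lambda,b_N}\|\to0$ on the support of $F$. In particular $\|\Psi_N-J_NF\|\to0$. By Proposition \ref{prop:ang}(c), $T[\Psi_N]/N$ is bounded and $\cV[\Psi_N]\to\int\mathsf v|F|^2$. With \eqref{eq:polar}, \eqref{eq:mu} and Step 1, we get $\cH_N[\Psi_N]\to\mathsf H[F]$.

\medskip\noindent\textbf{Step 3: a priori bounds.} Let $\Psi_N$ be normalized, with $\cH_N[\Psi_N]\le C$. Take a partition $\omega^2+\bar\omega^2=1$ by functions of $\diam x$, varying between $N^{B_1}/2$ and $N^{B_1}$. Fix $B_1\ge4$ so large that $\cV\ge2N\|gV_{r_N}\|_\infty$ on the support of $\bar\omega$. Then fix $B$ so that $N^{B_1}\le N^Br_N$. Put $\Theta_i=\chi_i\omega\Psi_N$ for $0\le i\le N$, and $\Theta_{N+1}=\bar\omega\Psi_N$. By Lemma \ref{lem:escape},
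\begin{equation}\label{eq:lower}
(\cH_N-\cU)[\Psi_N]\ge(\mathcal Q_N+\cV)[\Theta_0]+\frac12\sum_{i=1}^{N+1}(T+\cV)[\Theta_i]-o(1).
\end{equation}
By \eqref{eq:vN}, $\lambda^{-2}v_N\ge\lambda^{-2}-C$. Lemma \ref{lem:crude} then gives $T[\Theta_0]/N\le C(\mathcal Q_N[\Theta_0]+C)$. Since $T[\Psi_N]\le\sum_iT[\Theta_i]$, we can absorb $\cU$ by \eqref{eq:U}. It follows that $T[\Psi_N]/N$, each term of \eqref{eq:lower}, and each term of $\mathcal Q_N[\Theta_0]$ are bounded.

By scaling, $T+\cV\ge cN^{s/(s+2)}$. Hence $\sum_{i\ge1}\|\Theta_i\|^2\to0$ and $\|\Psi_N-\Theta_0\|\to0$.

\medskip\noindent\textbf{Step 4: compactness and lower bound.} The mass of $\Theta_0$ in $\{\lambda\le\eta\}$ is at most $C\eta^2$. For $z\in D$ we have $\lambda^s\prec\cV$, since $N^{-1}\sum x_i^2=X^2+\lambda^2/4$ and $|x_i|\le|X|+\lambda L$. So the mass in $\{\lambda\ge N^{1/4}\}$ tends to zero.

For $\eta\le\lambda\le N^{1/4}$, the last term of \eqref{eq:QN} is at least $c\sqrt N$ on the orthogonal complement of $\Phi_{r_N/\lambda,b_N}$. By Proposition \ref{prop:ang}(b), this vector is within $O_\prec(N^{-1/2})$ of $\Phi_{r_N,b_N}$. With $F_N=J_N^*\Theta_0$, we conclude that $\|\Psi_N-J_NF_N\|\to0$.

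The sequence $F_N$ is bounded in $H^1(\M)$. It is also tight. Indeed, with $\Phi_{r_N,b_N}^2$-probability tending to one, a fixed fraction of the $z_i$ lie above $1$ and a fixed fraction lie below $-1$. On that event $\cV\ge c(|X|+\lambda)^s$. Tightness follows by testing with $\min(\cV,K)$ for large $K$.

Along a subsequence, $F_N\to F$ strongly in $L^2$ and weakly in $H^1$. We pass to the limit in \eqref{eq:lower}, using \eqref{eq:vN}, Proposition \ref{prop:ang}(c), Fatou's lemma and Step 1. This gives
\[
\|\Psi_N-J_NF\|\to0,\qquad\liminf\cH_N[\Psi_N]\ge\mathsf H[F].
\]
In particular $\int\lambda^{-2}|F|^2<\infty$, so a cutoff argument shows that $F$ is in the form domain of $\mathsf H$.

\medskip\noindent\textbf{Step 5: conclusion.} Let $E_j$ be the eigenvalues of $\cH_N$. The map of Step 2 is linear and isometric, so $\limsup E_j\le\mathsf e_j$ by the min-max principle. Apply Step 4 to the first $j$ eigenfunctions and to their linear combinations. Along a subsequence we obtain orthonormal limits $F^1,\dots,F^j$ with
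\[
\mathsf H\Big[\sum_ic_iF^i\Big]\le\sum_i|c_i|^2\lim E_i\qquad\text{for all }c\in\mathbb C^j .
\]
Hence $\lim E_i=\mathsf e_i$ and $\mathsf HF^i=\mathsf e_iF^i$. With Step 1, this proves (i) and (ii). It also shows that if $\mathsf HF=\mathsf eF$, then $J_NF$ is asymptotically a combination of eigenfunctions of $\cH_N$ whose eigenvalues tend to $\mathsf e$. So (iii) holds for eigenfunctions of $\mathsf H$, and by density for all $F$. \qed

\subsection{Proof of Theorem \ref{thm:drop}}
Let $\mathsf w(\lambda)=\lambda^{-2}(\kappa/12-\fc\log\lambda)$. A dilation by $e^{\kappa/(12\fc)}$ shows that the eigenvalues of $-4\partial_\lambda^2+\mathsf w$ are $e^{-\kappa/(6\fc)}\mathsf d_j$. The trial states of Step 2, without the variable $X$, give the upper bounds for the min-max values.

For the lower bounds, take $\omega,\bar\omega$ as in Step 3, with $B_1=4$. On the support of $\bar\omega$ we use a cluster decomposition, as in \cite[Section 4]{FS}. Localize each particle in an interval of length $2N^2$, at a total cost $CN^{-3}$. Since $\diam x\ge N^4/2$, the particles split into at least two clusters, of diameter at most $CN^3$, that do not interact with each other. Each cluster has at most $N-1$ particles, so its energy is nonnegative by Lemma \ref{lem:escape}. Therefore
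\[
N(T-gV_{r_N})\ge\omega\chi_0\,\mathcal Q_N\,\chi_0\omega-o(1).
\]
The cutoffs do not depend on $X$. So the inequality remains true when $-\partial_X^2$ is removed from both sides.

Let $\Psi$ be normalized and $F=J_N^*\chi_0\omega\Psi$, so that $\|F\|\le1$. By \eqref{eq:vN} and Proposition \ref{prop:ang}(b), for every large fixed $K$ and uniformly in $\Psi$,
\[
N(T-gV_{r_N})[\Psi]\ge4\|F'\|^2+\int_{1/K}^K\mathsf w|F|^2-\frac{C\log K}{K^2}-o(1).
\]
As $K\to\infty$, the negative Dirichlet eigenvalues of $-4\partial_\lambda^2+\mathsf w\1_{[1/K,K]}$ converge to those of $-4\partial_\lambda^2+\mathsf w$. This follows from monotone convergence near $0$ and uniform convergence at infinity. Hence the min-max values converge as claimed. Their limits are strictly increasing, so for large $N$ each of them is an eigenvalue below the essential spectrum. \qed

\subsection{Proof of Theorem \ref{thm:BEC}}\label{sec:BEC}
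For fixed $\lambda$, $\mathsf v$ is minimal only at $X=0$, by \cite[Lemma A.1]{NR}. The function $\mathsf u(0,\lambda)$ is strictly convex in $1/\lambda$ and tends to $+\infty$ at both ends. So the minimizer is unique.

Let $r=N^{-\beta}/\ell$, and let $S$ be the operator $T-gV_r$ with $b=\fb_N$. After dilation by $\ell$, the operator $H^N_{a_N,b_N}/(N\ell^s)$ becomes
\begin{equation}\label{eq:sub}
\frac{b_N}{\fb_N}\,\frac S{N\theta_N}+\frac T{N\fb_N}+\cV+\cU ,
\end{equation}
where $\cU$ is as before, with $r'_N=N^{-\alpha}/\ell$. Put $R=\ell/\ell_N\to\infty$, so that $N^2\theta_N=R^{s+2}$. Theorem \ref{thm:drop} with $\kappa=0$ gives $NS\ge-CR^2$. So the first term of \eqref{eq:sub} is at least $-CR^{-s}$.

On the trial states $F(X,\lambda)\Phi_{r/\lambda,\fb_N}(z)$, with $F\in C_c^\infty(\M)$, that term is $O(R^{-s-2}\log R)$ by \eqref{eq:mu}. The other terms converge to $\int\mathsf u|F|^2$, as in Steps 1 and 2 above. So the lowest eigenvalue of \eqref{eq:sub} is at most $\min\mathsf u+o(1)$.

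It follows, using \eqref{eq:U}, that in the ground state $T/N$ and $\cV$ have bounded expectations, while the expectation of $S/N$ tends to zero. Proposition \ref{prop:GN} gives
\[
\E\Big[\tr(-\partial^2\gamma_Z)-\frac\fb6\int\rho_Z^3\Big]\to0 .
\]
The sets $\{\tr((-\partial^2+|x|^s)\gamma)\le K\}$ are compact in trace norm, so the laws of $\gamma_Z$ are tight. On these sets the bracket is lower semicontinuous and nonnegative, and it vanishes only at the projections onto the $Q_{X,\lambda}$. Every limit law is therefore given by a probability measure $\mathbf P$ on $\M$.

By \eqref{eq:KS}, the empirical measure has the same limit law as $\rho_Z$. So the expectation of $\cU$ converges as in Step 1. Fatou's lemma bounds the limiting energy from below by $\int\mathsf u\di\mathbf P$. Hence $\mathbf P$ is the Dirac mass at $(0,\lambda_*)$, and the energy converges to $\min\mathsf u$. Since $\gamma^{(1)}=\E\gamma_Z$, the proof is complete. \qed

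\appendix
\section{Properties of the quintic NLS soliton}

Let $\mathcal L_-=-\partial^2+\frac{\pi^2}4-\frac\fb2Q^4$ and $\mathcal L_+=\mathcal L_--2\fb Q^4$. The soliton solves
\begin{equation}\label{eq:EL}
\mathcal L_-Q=0 .
\end{equation}
Since $Q>0$, we have $\mathcal L_-\ge ch$. By Weinstein \cite{Wei}, the form $\mathcal L_+$ is nonnegative on $Q^\perp$ and vanishes there exactly on the span of $Q'$ and $Q/2+xQ'$. We have $\langle xQ,Q'\rangle=-1/2$ and $\langle x^2Q,Q/2+xQ'\rangle=-1/4$, and the two other pairings vanish by parity. The essential spectrum of $\mathcal L_+$ starts at $\pi^2/4$. So, for $v=v_1+iv_2\perp Q$,
\begin{equation}\label{eq:Hess}
\mathcal L_+[v_1]+\mathcal L_-[v_2]+4\langle xQ,v_1\rangle^2+4\langle x^2Q,v_1\rangle^2\ge c\|v\|_{H^1}^2 .
\end{equation}

We also use the stability of \eqref{eq:GN}. Every normalized $0\le u\in H^1(\R)$ can be written as $u=\lambda^{-1/2}(Q+v)((\cdot-X)/\lambda)$ with
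\begin{equation}\label{eq:stab}
\|u'\|^2-\frac\fb6\int u^6\ge c\,\|u'\|^2\|v\|_{H^1}^2 .
\end{equation}
This is the standard consequence of Weinstein's nondegeneracy and of the compactness of optimizing sequences up to symmetries; see \cite{CFL}.

For $u\ge0$, let
\begin{equation}\label{eq:D}
\mathcal D_r(u)=\int u^6-\int W_r\,(u^2)^{\otimes3}=\frac16\int_{\R^3}W_r\sum_iu^2(x_i)\sum_{i<j}\big(u^2(x_i)-u^2(x_j)\big)^2\ge0 .
\end{equation}
The function $r\mapsto\mathcal D_r(Q)$ is smooth on $[0,\infty)$, positive for $r>0$, and tends to $1/2$ at infinity. Taylor's formula in \eqref{eq:D} gives a constant $c_W>0$ with
\begin{equation}\label{eq:DQ}
\frac\fb6\mathcal D_r(Q)=c_Wr^2+O(r^3),\qquad\mathcal D_r(Q)\ge c\min(r,1)^2 .
\end{equation}

\begin{lemma}\label{lem:one}
Let $\gamma\ge0$ have trace $1$ and density $\rho$, and put
\[
\mathcal E(\gamma)=(1+\varpi(\rho))\tr(-\partial^2\gamma)-\frac\fb6\int\rho^3+|\sigma(\rho)|^2 .
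\]
Then $\tr(h\gamma)\prec\mathcal E(\gamma)$ and $\min(r,1)^2\prec\mathcal E(\gamma)+\mathcal D_r(\sqrt\rho)$.
\end{lemma}

\begin{proof}
Let $u=\sqrt\rho$ and $\mathsf g=\tr(-\partial^2\gamma)-\|u'\|^2\ge0$. Then $\mathcal E(\gamma)$ is at least the sum of $\mathsf g$, the left side of \eqref{eq:stab}, and $\varpi\|u'\|^2+|\sigma|^2$. We first show that $\|u-Q\|_{H^1}^2\prec\mathcal E(\gamma)$. Fix a small constant $c_0$.

If $|\sigma(\rho)|\ge c_0$, then $1+\|u'\|^2\prec\varpi\|u'\|^2+|\sigma|^2$, which suffices. Otherwise at least half of the mass lies in $[-1,1]$, so $\|u'\|\ge c$. If now $\|v\|_{H^1}\ge c_0L^{-2}$ in \eqref{eq:stab}, we again have $1+\|u'\|^2\prec\mathcal E(\gamma)$. In the remaining case,
\[
|\sigma(Q_{X,\lambda}^2)|\le|\sigma(\rho)|+CL^2\|v\|\le Cc_0 .
\]
This forces $|X|+\lambda\le C$. On that set, $\sigma(Q_{X,\lambda}^2)$ is $C^1$-close to $(X,X^2+(\lambda^2-1)/4)$, and it vanishes at $(0,1)$. So $|X|+|\lambda-1|\le C|\sigma(Q_{X,\lambda}^2)|$, and $\|u-Q\|_{H^1}\le C(|\sigma(\rho)|+L^2\|v\|_{H^1})$, as required.

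The first claim now follows from
\[
c\tr(h\gamma)\le\tr(\mathcal L_-\gamma)=\mathsf g+\mathcal L_-[u-Q].
\]
The quantity $\mathcal D_r(u)$ is a trilinear form in $u^2\in H^1$, of norm at most $C\min(r,1)$. Hence $\mathcal D_r(u)\ge\mathcal D_r(Q)-C\min(r,1)\|u-Q\|_{H^1}$ when $\|u-Q\|_{H^1}\le1$. With \eqref{eq:DQ} and $\mathcal D_r\ge0$, this gives the second claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BEG} J. L. Bohn, B. D. Esry, C. H. Greene, \emph{Effective potentials for dilute Bose--Einstein condensates}, Phys. Rev. A 58 (1998), 584.
\bibitem{BH} F. G. S. L. Brand\~ao, A. W. Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}, Commun. Math. Phys. 353 (2017), 469--506.
\bibitem{CFL} E. A. Carlen, R. L. Frank, E. H. Lieb, \emph{Stability estimates for the lowest eigenvalue of a Schr\"odinger operator}, Geom. Funct. Anal. 24 (2014), 63--84.
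\bibitem{Don} E. A. Donley et al., \emph{Dynamics of collapsing and exploding Bose--Einstein condensates}, Nature 412 (2001), 295.
\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Large particle number asymptotics for point-interacting bosons in the plane}, arXiv:2611.06669.
\bibitem{GM} M. Gromov, V. D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983), 843--854.
\bibitem{HS} H.-W. Hammer, D. T. Son, \emph{Universal properties of two-dimensional boson droplets}, Phys. Rev. Lett. 93 (2004), 250408.
\bibitem{HLB} A. Hammond, L. Lavoine, T. Bourdel, \emph{Tunable three-body interactions in driven two-component Bose--Einstein condensates}, Phys. Rev. Lett. 128 (2022), 083401.
\bibitem{JV} L. Junge, F. L. A. Visconti, \emph{Derivation of Hartree theory for two-dimensional attractive Bose gases in almost Gross--Pitaevskii regime}, J. Math. Pures Appl. 205 (2026), 103800.
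\bibitem{Lew} M. Lewin, \emph{Mean-field limit of Bose systems: rigorous results}, Proceedings of the International Congress of Mathematical Physics, 2015.
\bibitem{LNR14} M. Lewin, P. T. Nam, N. Rougerie, \emph{Derivation of Hartree's theory for generic mean-field Bose systems}, Adv. Math. 254 (2014), 570--621.
\bibitem{LNR17} M. Lewin, P. T. Nam, N. Rougerie, \emph{A note on 2D focusing many-boson systems}, Proc. Amer. Math. Soc. 145 (2017), 2441--2454.
\bibitem{LNR18} M. Lewin, P. T. Nam, N. Rougerie, \emph{Blow-up profile of rotating 2D focusing Bose gases}, in Macroscopic Limits of Quantum Systems, Springer, 2018.
\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. 68 (2015), 413--471.
\bibitem{LY} E. H. Lieb, J. Yngvason, \emph{The ground state energy of a dilute two-dimensional Bose gas}, J. Stat. Phys. 103 (2001), 509--526.
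\bibitem{MMZ} J. Maki, M. Mohammadi, F. Zhou, \emph{Quantum $N$-boson states and quantized motion of solitonic droplets: universal scaling properties in low dimensions}, arXiv:1406.0519.
\bibitem{NNS} P. T. Nam, M. Napi\'orkowski, J. P. Solovej, \emph{Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations}, J. Funct. Anal. 270 (2016), 4340--4368.
\bibitem{NamRou} P. T. Nam, N. Rougerie, \emph{Improved stability for 2D attractive Bose gases}, J. Math. Phys. 61 (2020), 021901.
\bibitem{NR} D.-T. Nguyen, J. Ricaud, \emph{On one-dimensional Bose gases with two-body and (critical) attractive three-body interactions}, SIAM J. Math. Anal. 56 (2024); arXiv:2210.04515.
\bibitem{Pet} D. S. Petrov, \emph{Beyond-mean-field analysis of the Townes soliton and its breathing mode}, arXiv:2412.17078.
\bibitem{PR} L. P. Pitaevskii, A. Rosch, \emph{Breathing modes and hidden symmetry of trapped atoms in two dimensions}, Phys. Rev. A 55 (1997), R853.
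\bibitem{SN} Y. Sekino, Y. Nishida, \emph{Quantum droplet of one-dimensional bosons with a three-body attraction}, Phys. Rev. A 97 (2018), 011602(R).
\bibitem{Wei} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.
\end{thebibliography}

\end{document}
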